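# Projectivity of log terminal algebraic spaces without rational curves in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension and every positive characteristic, a $\mathbb Q$-factorial klt proper algebraic space which has a log resolution and contains no rational curve is projective. This follows from an ampleness criterion for log canonical pairs. No hypothesis on $F$-singularities is made, and the minimal model program is not used.

## 1. Introduction

A proper algebraic space need not be projective, even if it is smooth. In Hironaka's examples the failure is caused by rational curves. In characteristic zero this is a general phenomenon: a klt proper algebraic space without rational curves is projective. After work of Peternell [Pet86] and Shokurov [Sho97], this was proved in [BCHM10] under a factoriality hypothesis, and by Villalobos-Paz [VP21] in general. These two proofs run the minimal model program.

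In characteristic $p$, the usual substitute is Frobenius splitting, as in the work of Cascini, Tanaka and Xu [CTX15] on strongly $F$-regular projective pairs. But in every characteristic there are klt singularities which are not $F$-pure [CTW18]. The purpose of this paper is to treat singularities defined by discrepancies alone.

Let $k$ be algebraically closed of characteristic $p>0$. A *pair* $(X,\Delta)$ consists of a normal integral proper algebraic space $X$ over $k$ and an effective $\mathbb Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb Q$-Cartier. We write $a(v)$ for the log discrepancy of a divisorial valuation $v$.

**Theorem 1.1.** *Let $(X,\Delta)$ be a pair and $L$ a $\mathbb Q$-Cartier divisor on $X$. Let $\pi\colon Y\to X$ be a birational morphism from a normal projective variety. Suppose that $\pi^*L\sim_{\mathbb Q}H+E$, with $H$ ample and $E$ effective, and that*
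$$a(v)\ge v(E)\quad\text{for every divisorial valuation }v.\tag{1.1}$$
*Put $M=K_X+\Delta+L$. If $V\subset X$ is maximal among the integral closed subspaces of positive dimension on which $M$ is not big, then $V$ is uniruled. In particular, if $X$ contains no rational curve, then $M$ is ample.*

Our main application is the following.

**Corollary 1.2.** *Let $(X,\Delta)$ be a klt pair admitting a log resolution. Assume that $X$ is $\mathbb Q$-factorial or, more generally, carries a big line bundle. If $X$ contains no rational curve, then $X$ is projective and $K_X+\Delta$ is nef.*

The log resolution serves only to verify (1.1). Theorem 1.1 uses no resolution of $X$ or of its subspaces. We do not recover all of [VP21]: we assume that a big line bundle exists, and we do not control the numerical class of the rational curves.

The proof filters the formal neighbourhood of $V$ by Harder–Narasimhan slopes. The Cartier operator respects this filtration whether or not it splits. If $V$ is not uniruled, this produces a valuation violating (1.1). Slopes on formal neighbourhoods are familiar from the work of Bost [Bos01]. Log discrepancies of real valuations were defined by means of Frobenius by Canton [Can20]; compare also [Tem16].

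### Organization of the paper

Section 2 approximates real valuations by divisorial ones. Section 3 sets up slopes, and Section 4 applies them to cotangent bundles of inseparable covers. Section 5 studies the formal neighbourhood of $V$, and Section 6 constructs the valuation. The proofs are completed in Section 7.

## 2. Valuations and the Cartier operator

Valuations are real-valued and trivial on $k$. A divisorial valuation is a positive multiple of some $\operatorname{ord}_F$.

Let $K'\subset K$ be valued fields and $q\ge1$ a power of $p$. For a non-zero additive map $T\colon K\to K'$ with $T(b^qf)=bT(f)$ for $b\in K'$, put
$$N(T)=\inf_{f\neq0}\big(v(Tf)-v(f)/q\big)\in[-\infty,\infty).$$
For composable maps with exponents $q_1,q_2$, we have
$$N(T_2T_1)=N(T_2)+N(T_1)/q_2.\tag{2.1}$$
The inequality $\ge$ is clear. For the converse, replacing $f$ by $(g/T_1f)^{q_1}f$ makes $T_1f$ equal to any given $g\ne0$ without changing $v(T_1f)-v(f)/q_1$.

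Let $K/k$ be finitely generated, $\omega\neq0$ a form of top degree, and $C$ the Cartier operator. Define
$$\varphi_\omega(f)=C(f\omega)/\omega,\qquad v(\omega)=-\tfrac p{p-1}N(\varphi_\omega)\in(-\infty,\infty].$$
Then $v(h\omega)=v(h)+v(\omega)$, and (2.1) gives
$$N(\varphi_\omega^e)=-(1-p^{-e})\,v(\omega).\tag{2.2}$$

Suppose that $v=\operatorname{ord}_F$, and take coordinates $t_i$ at the generic point of $F=\{t_1=0\}$. For $\omega=\bigwedge dt_i/t_i$, the map $\varphi_\omega$ sends $\sum b_I^pt^I$, with $0\le I_i<p$, to $b_0$. Hence $v(\omega)=0$. Thus, writing $K_X=\operatorname{div}\omega$ for any form $\omega$ on $X$,
$$a(v)=v(\omega)-v(K_X+\Delta)\quad\text{for divisorial }v.\tag{2.3}$$

**Lemma 2.1.** *Let $K/K_0$ be finite separable, $v_0=v|_{K_0}$, and $\omega$ a top form of $K_0$. Let $\operatorname{Tr}_v$ be the trace between the henselizations, and put $\delta(v)=N(\operatorname{Tr}_v)$. Then $\delta(v)\ge0$ and $v(\omega)=v_0(\omega)+\delta(v)$.*

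*Proof.* Conjugates over a henselian field have equal values, so $\delta(v)\ge0$. Passing to $K^h$ does not change $N(\varphi_\omega)$, because $K$ is dense in $K^h$ and $K^h=K\cdot(K^h)^p$. The Cartier operator commutes with traces, so (2.1) gives the formula. ∎

**Proposition 2.2.** *Let $v$ be a non-trivial valuation of $K$ with $v(\omega)<\infty$. Given a finite set $S\subset K^\times$ and $\epsilon>0$, there is a divisorial valuation $w$ such that*
$$|w(f)-v(f)|<\epsilon\quad(f\in S),\qquad w(\omega)<v(\omega)+\epsilon .$$

*Proof.* The assertion does not depend on the choice of $\omega$.

*Step 1. In the setting of Lemma 2.1, the assertion for $v_0$ implies that for $v$.* Fix a large integer $m$. By weak approximation, there is a $g\in K$ with
$$v_0(\operatorname{Tr}_{K/K_0}g)<v(g)+\delta(v)+\epsilon$$
whose values at the other extensions of $v_0$ are very large. We may thus assume that $v$ minimizes the values of $g$ and of all $gf^{\pm m}$, $f\in S$, among the extensions of $v_0$.

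These minima are read off from the coefficients of characteristic polynomials. Hence, if $w_0$ is divisorial and close to $v_0$ on a suitable finite set, every extension $w$ of $w_0$ satisfies
$$w(g)>v(g)-\epsilon,\qquad w(gf^{\pm m})>v(gf^{\pm m})-\epsilon .$$
We may also assume that $w_0(\operatorname{Tr}g)<v(g)+\delta(v)+\epsilon$ and $w_0(\omega)<v_0(\omega)+\epsilon$. The trace is the sum of the local traces, so some extension satisfies
$$w(g)+\delta(w)<v(g)+\delta(v)+\epsilon .$$
It follows that $\delta(w)<\delta(v)+2\epsilon$ and $|w(f)-v(f)|<(\delta(v)+2\epsilon)/m$. Lemma 2.1 finishes this step.

*Step 2. Induction on the transcendence degree.* In degree one, $v$ is divisorial. In general, Step 1 lets us assume that $K=K_1(t)$ with $v$ non-trivial on $K_1$. We may also assume that $S\subset K_1[t]$ and $\omega=\omega_1\wedge dt$.

For a monic polynomial $P$ of degree $l\geq1$, put
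$$v_P\Big(\sum b_jP^j\Big)=\min_j v(b_jP^j)\qquad(\deg b_j<l).$$
By the theory of key polynomials [NS18], for any non-zero polynomial $f$ there is a $P$ such that $v_P$ is a valuation and $v_P(f)=v(f)$. Apply this to the product of the elements of $S$. Since $v_P\le v$ on polynomials, $v_P=v$ on $S$.

The map $\varphi_\omega$ sends polynomials of degree $<pl$ to polynomials of degree $<l$. So for $\deg b<l$ and $0\le j<p$, the valuations $v$ and $v_P$ agree on $bP^j$ and on $\varphi_\omega(bP^j)$. As $\varphi_\omega(P^{p}f)=P\varphi_\omega(f)$, we obtain $v_P(\omega)\le v(\omega)$. It therefore suffices to treat $v_P$.

Put $y=P$ if $P'\ne0$. Otherwise put $y=P+ct$, where $c\in K_1^\times$ and $v(ct)>v(P)$. Then $K/K_1(y)$ is separable, and $v_P$ restricts to a Gauss valuation $u$ on $K_1(y)$. For every Gauss valuation,
$$u(\omega_1\wedge dy/y)=u|_{K_1}(\omega_1),$$
since the corresponding map sends $\sum b_jy^j$ to $\sum\varphi_{\omega_1}(b_{pj})y^j$.

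Approximate $u|_{K_1}$ by induction, and approximate $u(y)$ in the rational span of the new value group. The resulting Gauss valuation is divisorial. This proves the assertion for $u$, and Step 1 gives it for $v_P$. ∎

## 3. Slopes

Let $Z$ be a normal integral proper algebraic space of dimension $d\ge1$. A *weight* is a non-zero homomorphism $\alpha\colon\operatorname{Cl}(Z)\to\mathbb R$ which is non-negative on effective divisors.

**Lemma 3.1.** *If $M$ is not big on $Z$, there is a weight with $\alpha(M)\le0$.*

*Proof.* Let $B$ be the push-forward of an ample divisor from a projective birational model. On $\operatorname{Cl}(Z)_{\mathbb Q}$, the function
$$u(D)=\inf\{t\in\mathbb Q: tB-D\text{ is }\mathbb Q\text{-effective}\}$$
is finite and sublinear, with $u(\pm B)=\pm1$ and $u(-M)\ge0$. By Hahn–Banach, there is a linear $\alpha\le u$ with $\alpha(-M)=u(-M)$. This is the required weight. ∎

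Fix a weight $\alpha$. Put $K=k(Z)$, and let $\Lambda$ be its perfect closure. If $Z'$ is the normalization of $Z$ in a finite extension $K'\subset\Lambda$, we extend $\alpha$ to $Z'$ by pushing forward and dividing by $[K':K]$. Each prime divisor $D\subset Z$ determines a perfect valuation ring $\mathcal O_D\subset\Lambda$.

A *bundle* is a finite-dimensional $\Lambda$-vector space $G$ together with

- $\mathcal O_D$-lattices for all $D$, induced by a coherent sheaf on some $Z'$, and
- a decreasing $\mathbb R$-filtration, taken to be trivial unless specified.

Its degree is $\alpha(\det G)$ plus the sum of the jumps of the filtration, counted with multiplicity. Morphisms are linear maps respecting lattices and filtrations. Subspaces, quotients, duals and tensor products carry induced structures. The Frobenius twist $F^*$ multiplies all slopes by $p$.

These are adelic vector bundles in the sense of Chen and Moriwaki, with one trivially valued place and no archimedean ones. We use two results of their theory [CM20; CM24, Appendix A].

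1. Every bundle has a Harder–Narasimhan filtration $G^{\ge\lambda}$, and morphisms preserve it.
2. Since $\Lambda$ is perfect, $\mu_{\min}(G\otimes G')\ge\mu_{\min}(G)+\mu_{\min}(G')$.

The second rests on the argument of Ramanan and Ramanathan [RR84]. For $s\in G$, put $\chi_G(s)=\sup\{\lambda:s\in G^{\ge\lambda}\}$.

## 4. Cotangent bundles of inseparable covers

In this section $Z$ is not uniruled. Then neither is any $Z'$.

**Lemma 4.1.** *We have $\alpha(K_{Z'})\ge0$ for every $Z'$.*

*Proof.* Choose a normal projective birational model $W\to Z'$ with two properties:

- the pull-back of $\Omega_{Z'}$ modulo torsion is locally free, with determinant $N$;
- the $d$-th Fitting ideal of $\Omega_{Z'}$ pulls back to $\mathcal O(-J)$.

The divisor $P=N+dJ$ pushes forward to $K_{Z'}$. So it suffices to show that $P$ is pseudo-effective. For this we may assume that $k$ is uncountable.

Suppose not. The pseudo-effective cone is dual to the cone of movable curves [FL17, Theorem 2.22]. Hence there is a map from a smooth projective curve $\Gamma\to W$ with $P\cdot\Gamma<0$, sending some $\gamma\in\Gamma$ to a very general point $z\in Z'$. Composing with Frobenius, we arrange that $-P\cdot\Gamma>d\,g(\Gamma)$.

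Consider the corresponding section of $Z'\times\Gamma\to\Gamma$. The torsion of the pull-back of $\Omega_{Z'}$ has length $J\cdot\Gamma$. A dilatation at a non-smooth point of the section lowers this length by at least one [BLR90, §3.3, Proposition 5]. It raises the degree of the torsion-free quotient by $d$.

After at most $J\cdot\Gamma$ dilatations, the section lies in the smooth locus and its normal bundle has degree at least $-P\cdot\Gamma$. By Riemann–Roch, it moves with its value at $\gamma$ fixed. Mori's bend-and-break argument [Mor79] then gives a rational curve through $z$, a contradiction. ∎

Let $\Omega(K')$ be the bundle defined by $\Omega_{Z'}$, and let $\Omega(K'/K)$ be the cokernel of $\Omega(K)\to\Omega(K')$. The next result substitutes for Miyaoka's generic semipositivity theorem. Its use of foliations follows [SB92] and [Lan15].

**Proposition 4.2.** *For every $\theta>0$, there is a finite extension $K'\subset\Lambda$ of $K$ such that*

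(i) *every quotient of $\Omega(K'/K)$ has degree $\ge0$;*

(ii) *every quotient of $\Omega(K')$ has degree $\ge-\theta$.*

*Proof.* Let $d^+(G)\geq0$ be the largest degree of a subspace of $G$. By Lemma 4.1, (ii) holds once $d^+(\Omega(K'))\le\theta$. Condition (i) holds for $K'=K$ and is transitive in towers. So assume that $d^+(\Omega(K'))>\theta$. It suffices to find $K_1/K'$ which satisfies (i) and lowers $d^+$ by a positive amount depending only on $\theta,d,p$.

There is a slope $\lambda\ge(2p)^{-d}\theta/d$ of $\Omega=\Omega(K')$ such that the next smaller slope, if any, is at most $\lambda/2p$. Put $S=\Omega^{\ge\lambda}$. We claim that $\Omega$ has a non-zero subspace $N$, spanned by exact forms $db$ with $b\in K'$, such that $\mu_{\min}(N)\ge\lambda$.

Suppose first that $S$ is defined over $K'$, and let $\mathcal F=S^\perp\subset\Omega^\vee$. The bracket $\mathcal F\otimes\mathcal F\to S^\vee$ and the $p$-th power map $F^*\mathcal F\to S^\vee$ vanish for slope reasons. By Jacobson's correspondence, $S$ is spanned by exact forms. Take $N=S$.

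Otherwise, let $j\ge1$ be minimal such that $F^{j*}S$ is defined over $K'$. The canonical connection on $F^{j*}\Omega$ gives a second fundamental form
$$F^{j*}\big(S\otimes(\Omega/S)^\vee\big)\longrightarrow\Omega .$$
Its image $N$ is spanned by the differentials of the affine Grassmann coordinates of $F^{j*}S$ in a horizontal basis. It is non-zero by the minimality of $j$, and $\mu_{\min}(N)\ge p^j\lambda/2\ge\lambda$. This proves the claim.

Adjoin the $p$-th roots of these elements $b$ to obtain $K_1$, and put $Q=\Omega(K_1/K')$. For an extension of height one, the sequence
$$0\to F^*Q\to\Omega(K')\to\Omega(K_1)\to Q\to0$$
is an exact sequence of locally free sheaves in codimension one [Eke87]. Here $F^*Q=N$. Thus $\mu_{\min}(Q)\ge\lambda/p$, and
$$d^+(\Omega(K_1))\le d^+(\Omega(K'))-\deg N+\deg Q\le d^+(\Omega(K'))-\lambda/p .\qquad∎$$

## 5. The formal neighbourhood

From now on, $V$ is as in Theorem 1.1, and we assume that it is not uniruled. Let $Z$ be its normalization, and choose a weight with $\alpha(M)\le0$.

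The generic point of $V$ gives $x\in X(\Lambda)$. We lift it to an integral affine étale chart $U=\operatorname{Spec}A$. Let $(R,\mathfrak m)$ be the completed local ring of $U_\Lambda$ at $x$, and let $n_0$ be its embedding dimension. We have $A\subset R$.

Fix $\theta>0$. For a coherent sheaf $\mathcal G$ on $X$, we make $\mathcal G_R/\mathfrak m^n\mathcal G_R$ into a bundle as follows.

- The point $x$ extends to a section of $X_{\mathcal O_D}$, with ideal $I$. The lattice at $D$ is the image of $\mathcal G_{\mathcal O_D}/I^n\mathcal G_{\mathcal O_D}$. These lattices come from a sheaf of principal parts.
- The filtration gives weight $j\theta$ to elements of $\mathfrak m$-adic order $j$.

For $n=1$ we denote this bundle by $\mathcal G(x)$. The proof of the next lemma passes to thickenings by Frobenius, as in Keel's work [Kee99].

**Lemma 5.1.** *There is an $\mathfrak m$-primary ideal $\mathfrak a\subset R$ with $\mu_{\min}(\mathfrak a/\mathfrak m\mathfrak a)\ge0$.*

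*Proof.* Let $W\supset V$ be a closed subspace, with ideal $J\subset R$. Call $W$ *good* if there is an ideal $\mathfrak a$ such that $\mathfrak a+J$ is $\mathfrak m$-primary and
$$\mu_{\min}\big((\mathfrak a+J)/(\mathfrak m\mathfrak a+J)\big)\ge0 .$$
We must show that $X$ is good.

*Step 1. $V$ is good.* Take $K'$ from Proposition 4.2. Let $R_V$ and $(R',\mathfrak m')$ be the completed local rings of $V_\Lambda$ and $Z'_\Lambda$ at $x$. Define lattices for $R'$ as above, but filter it by the powers of $\mathfrak mR'$.

Then $\mathfrak m'/\mathfrak m'^2$ is $\Omega(K')$ with the image of $\Omega(K)$ placed in weight $\theta$. A quotient which kills this image has degree $\ge0$ by (i). Any other quotient gains at least $\theta$ from the filtration, so it has degree $\geq0$ by (ii). Hence $\mu_{\min}(\mathfrak m'/\mathfrak m'^2)\ge0$.

For large $q=p^e$, the map $f\mapsto f^q$ sends $R'$ to $R_V$ and $\mathfrak m^jR'$ to $\mathfrak m^{jq}R_V$. It also preserves lattices. Indeed, after strict henselization at a divisor $D$, the local ring of $Z'$ is finite and radicial over the corresponding branch of $V$. So its $q$-th powers lie in that branch for large $q$. Outside finitely many $D$, the space $V$ is normal, and $q=[K':K]$ suffices.

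Let $\mathfrak a\subset R_V$ be generated by the $q$-th powers of the elements of $\mathfrak m'$. The surjective morphism $F^{e*}(\mathfrak m'/\mathfrak m'^2)\to\mathfrak a/\mathfrak m\mathfrak a$ shows that $V$ is good.

*Step 2. Every reduced $W\supset V$ is good.* We use Noetherian induction. If $V$ is a component of $W$, then Step 1 applies. Otherwise some component of $W$ strictly contains $V$, and $M$ is big on it by the maximality of $V$.

Some $mM$ therefore has a non-zero section $s$ on $W$ which vanishes on $V$ and on all other components. Its reduced zero locus is good, say with ideals $J'$ and $\mathfrak a'$. Let $g\in\mathfrak m$ be a local equation for $s$. Choose $q=p^e$ with $J'^{[q]}\subset J+(g^2)$, and put $\mathfrak a=\mathfrak a'^{[q]}+(g)$.

Frobenius and multiplication by $s$ give a surjective morphism
$$F^{e*}\frac{\mathfrak a'+J'}{\mathfrak m\mathfrak a'+J'}\ \oplus\ \mathcal O(-mM)(x)\ \longrightarrow\ \frac{\mathfrak a+J}{\mathfrak m\mathfrak a+J}.$$
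Both summands have non-negative slopes, since $\alpha(M)\le0$. ∎

For $s\in\mathcal G_R$, put
$$\chi(s)=\inf_n\chi_{\mathcal G_R/\mathfrak m^n\mathcal G_R}(s).$$
We have $\chi(s+s')\ge\min(\chi(s),\chi(s'))$ and $\chi(s\otimes s')\ge\chi(s)+\chi(s')$. Maps of coherent sheaves do not decrease $\chi$. For $f\in A$, put $\hat\chi(f)=\lim_n\chi(f^n)/n\ge\chi(f)$.

**Lemma 5.2.**

(i) *There is a constant $C_0$, independent of $\mathcal G$, with $\chi\ge\mu_{\min}(\mathcal G(x))-C_0$ on $\mathcal G_R$.*

(ii) *For a coherent ideal $\mathcal B\subset\mathcal O_X$, we have $\hat\chi\ge\mu_{\min}(\mathcal B(x))$ on $\mathcal B(U)$. In particular, $\hat\chi\ge0$ on $A$.*

(iii) *If $f\in A$ is non-zero, then $\hat\chi(f)<\infty$.*

*Proof.* (i) Choose $l$ with $\mathfrak m^l\subset\mathfrak a$. Filter $\mathcal G_R$ by the submodules $(\mathfrak m^i\mathfrak a^j+\mathfrak a^{j+1})\mathcal G_R$ with $0\le i<l$. Each graded piece receives a surjective morphism from
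$$\mathcal G(x)\otimes(\mathfrak m^i/\mathfrak m^{i+1})\otimes(\mathfrak a/\mathfrak m\mathfrak a)^{\otimes j}.$$
Now apply Lemma 5.1.

(ii) Apply (i) to $\mathcal B^{\otimes n}$, and let $n\to\infty$.

(iii) Choose a curve in $U_\Lambda$ through $x$ on which $f\not\equiv0$. Its normalization, with a point above $x$ and a local parameter $z$, is defined over a finite separable extension $K_1$ of some $K'$.

Take the closure of its graph and apply Néron smoothening at finitely many divisors. Over the normalization of $Z$ in $K_1$, outside codimension two, this gives a model which maps to $X$ and is smooth along the marked section.

Restriction to this model maps $R/\mathfrak m^{j+1}$ to the bundle of jets modulo $z^{j+1}$, filtered by $\theta\operatorname{ord}_z$. The graded pieces of that bundle are push-forwards of the powers $\mathcal N^i$, $0\le i\le j$, of the conormal line bundle. So its slopes are at most $C(j+1)$ for a constant $C$. Therefore $\chi(f^n)\le C(n\operatorname{ord}_zf+1)$. ∎

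## 6. Construction of a valuation

Write $K_X=\operatorname{div}\omega$ and $\varphi=\varphi_\omega$. Choose $r$ such that $r(K_X+\Delta)$ is an integral Cartier divisor. Shrinking $U$, we may assume that it equals $\operatorname{div}h$ on $U$.

**Proposition 6.1.** *There is a valuation $v$ of $k(U)$ with $v\ge\hat\chi$ on $A$ and*
$$v(\omega)-v(h)/r\ \le\ \alpha(K_X+\Delta)+(n_0+1)\theta .$$

*Proof.* Put $\beta=\alpha(K_X+\Delta)+n_0\theta$. The constants $C_i$ below do not depend on $q=p^e$.

*Step 1. The Cartier operator respects $\chi$.* Write $q-1=rm+j$ with $0\le j<r$. The map $\varphi^e$ sends
$$\mathcal M=\mathcal O_X\big(-mr(K_X+\Delta)\big)\otimes\mathcal O_X(-jK_X)\ \subset\ \mathcal O_X\big((1-q)K_X\big)$$
to $\mathcal O_X$. Extend it to $\mathcal M_R\to R$ by continuity and by taking $q$-th roots on $\Lambda$.

This extension preserves lattices, because the rings $\mathcal O_D$ are perfect. It sends elements of $\mathfrak m$-adic order $i$ to elements of order at least $i/q-n_0$. Hence
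$$\chi(\varphi^es)\ge\chi(s)/q-n_0\theta .$$

Choose $0\ne b\in A$ such that $U_0=\{b\ne0\}$ is smooth and disjoint from the supports of $K_X$ and $\Delta$. Replacing $b$ by a power, assume that $\operatorname{div}b$ dominates $K_X+\Delta$ and all $jK_X$, $0\le j<r$, on $U$. Then $h^mb\in\mathcal M(U)$. By Lemma 5.2(i),
$$\chi\big(\varphi^e(h^mbf)\big)\ge\frac{\chi(f)-C_1}q-\beta\qquad(f\in A).\tag{6.1}$$

*Step 2. Passage to $\hat\chi$.* We use the standard construction of test elements. The map $\tau(f)=\varphi(b^{p-1}f)$ preserves $A$ and is surjective over $U_0$. So $b^N\in\tau(A)$ for some $N\geq1$. For $c=b^{2N}$, we get $c\in\tau(b^{pN}A)\subset\tau(cA)$. Iterating,
$$c\in\tau^e(cA)\subset\varphi^e(h^mbA)\quad\text{for all }e .$$

Thus $cf\in\varphi^e(h^mbf^qA)$. Since $\chi\ge-C_0$ on $A$, letting $e\to\infty$ in (6.1) gives $\chi(cf)\ge\hat\chi(f)-\beta$.

Now fix $e$, and put $\psi(f)=\varphi^e(h^mbcf)$. Using (6.1) again, we see that $u=\hat\chi$ satisfies
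$$u(\psi f)\ge\frac{u(f)-C_2}q-\beta\qquad(f\in A).\tag{6.2}$$

*Step 3. Passage to a valuation.* We adapt Berkovich's proof that the spectrum is non-empty [Ber90, Theorem 1.2.1]. Consider the functions $u\colon A\to[0,\infty]$ with $u\ge\hat\chi$ and $u(1)=0$ which satisfy (6.2) and
$$u(f+g)\ge\min(u(f),u(g)),\quad u(fg)\ge u(f)+u(g),\quad u(f^n)=nu(f).$$
If $u$ is such a function and $u(g)<\infty$, then so is
$$u_g(f)=\lim_n\big(u(fg^n)-nu(g)\big)\ge u(f).$$
Here (6.2) persists because $\psi(fg^{qn})=g^n\psi(f)$. Moreover, $u_g(gf)=u(g)+u_g(f)$.

By Lemma 5.2(iii), we can form $\hat\chi_b$. By Zorn's lemma, there is a maximal function $v$ in the above class subject to $v(bf)=\hat\chi(b)+v(f)$ for all $f$. Maximality forces $v_g=v$ whenever $v(g)<\infty$. Hence $v(fg)=v(f)+v(g)$.

The prime ideal $\mathfrak p=\{v=\infty\}$ does not contain $b$, and $\psi(\mathfrak p)\subset\mathfrak p$. On the smooth variety $U_0$, the map $\psi$ generates $\mathcal Hom(F^e_*\mathcal O,\mathcal O)$. So $\mathfrak p\subset\mathfrak p^{[q]}$ there, and $\mathfrak p=0$. Thus $v$ is a valuation.

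Clearing denominators by $q$-th powers extends (6.2) to $k(U)$. By (2.2),
$$(q-1)\,v(\omega)\le m\,v(h)+v(bc)+q\beta+C_2 .$$
The value $v(b)=\hat\chi(b)$ does not depend on $e$. Since $h$ is a unit on $U_0$, the value $|v(h)|$ is bounded independently of $e$ as well. Divide by $q-1$ and take $e$ large. ∎

## 7. Proofs of Theorem 1.1 and Corollary 1.2

### 7.1. Proof of Theorem 1.1

We keep the assumptions of Section 5 and derive a contradiction. Choose a prime divisor $D\subset Z$ with $\alpha(D)>0$. Let $\mathfrak d\subset\mathcal O_X$ be the ideal of its image, and let $y\in V$ be a closed point outside this image.

For large and divisible $l$, consider the ideal $\mathcal B=\pi_*\mathcal O_Y(-lE)$. Then $\mathcal B(lL)\cong\pi_*\mathcal O_Y(lH)$. As $H$ is ample, Serre's theorems give
$$\mathcal B\mathcal O_Y=\mathcal O_Y(-lE),\qquad \pi_*\big(\mathfrak d\,\mathcal O_Y(lH)\big)=\mathfrak d\mathcal B(lL).$$
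They also show that the global sections of the last sheaf generate $\mathcal B(lL)$ at $y$.

On $Z$, these sections vanish along $D$ and generate the generic fibre. Hence
$$\mu_{\min}(\mathcal B(x))\ge-l\,\alpha(L)+\alpha(D).$$

Now choose $\theta$ with $(n_0+1)\theta<\alpha(D)/l$, and take $v$ from Proposition 6.1. By Lemma 5.2(ii),
$$v(E)\ge-\alpha(L)+\alpha(D)/l .$$
Restrict $v$ to $k(X)$. By Lemma 2.1, this does not increase $v(\omega)$. Therefore
$$v(\omega)-v(K_X+\Delta)-v(E)\ \le\ \alpha(M)+(n_0+1)\theta-\alpha(D)/l\ <\ 0 .$$

In particular, $v$ is non-trivial. On the projective variety $Y$, the value of a $\mathbb Q$-Cartier divisor is a continuous function of the values of finitely many rational functions. So Proposition 2.2 gives a divisorial valuation $w$ satisfying the same strict inequality. By (2.3), this says that $a(w)<w(E)$, contrary to (1.1). Hence $V$ is uniruled.

If $X$ contains no rational curve, then $M$ is big on every integral closed subspace $V$ of positive dimension. It is therefore nef, with $M^{\dim V}\cdot V>0$. The Nakai–Moishezon criterion for algebraic spaces [Kol90, Theorem 3.11] shows that $M$ is ample. ∎

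### 7.2. Proof of Corollary 1.2

Choose a normal projective birational model $\pi\colon Y\to X$ by Chow's lemma. If $X$ is $\mathbb Q$-factorial, the push-forward of an ample divisor provides a big line bundle. So in either case there is a big line bundle $L$. Write $\pi^*L\sim_{\mathbb Q}H+E$ with $H$ ample and $E$ effective. Taking $H$ effective, we have $E\le\pi^*D$ for an effective $\mathbb Q$-Cartier divisor $D$ on $X$.

Let $W\to X$ be a log resolution of $(X,\Delta)$, and let $a_W$ be the log discrepancy of $(W,0)$. Since the pair is klt, $a(v)\ge\epsilon_0a_W(v)$ for some $\epsilon_0>0$.

Since $W$ is smooth, $v(D)\le\mu\,a_W(v)$, where $\mu$ is the largest multiplicity of the pull-back of $D$. This is the usual lower bound $1/\mu$ for the log canonical threshold; see [TW04] for characteristic $p$.

Thus (1.1) holds for $\epsilon L$ whenever $\epsilon>0$ is small and rational. By Theorem 1.1, $K_X+\Delta+\epsilon L$ is ample. Hence $X$ is projective, and letting $\epsilon\to0$ shows that $K_X+\Delta$ is nef. ∎
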